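\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}
\newcommand\HT{\mathsf{HT}}
\newcommand\Hb{\mathbb H}
\newcommand\T{\mathbb T}
\newcommand\R{\mathbb R}
\newcommand\Ex{\mathsf E}
\newcommand\zf{\mathfrak z}
\newcommand\of{\mathfrak o}
\newcommand\bi{\boldsymbol\infty}
\newcommand\ep{\varepsilon}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\CT{\textup{(C$_{\T}$)}}
\newcommand\CH{\textup{(C$_{\Hb}$)}}

\begin{document}
\title[The Martin compactification of treebolic space]
{Brownian motion on treebolic space:\\ the Green kernel and the full Martin compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
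\keywords{Tree, hyperbolic space, horocyclic product, Green kernel, Martin boundary}
\subjclass[2020]{31C35; 60J50, 31C05}

\begin{abstract}
We determine the Martin compactification of treebolic space for all Laplacians with vertical drift and Kirchhoff conditions, at every eigenvalue that admits positive eigenfunctions. We also obtain uniform asymptotics of the Green kernel. Below the bottom of the spectrum, the results hold for arbitrary bounded height-dependent drifts and potentials. At the bottom of the spectrum, under a moment condition, integral tests decide whether the boundary degenerates, and how.
\end{abstract}
\maketitle

\section{Introduction}

Treebolic space is assembled from a tree and a hyperbolic half space. Fix integers $p\ge2$, $d\ge1$ and a real number $q>1$. Let $\T$ be the metric tree of degree $p+1$, with a root $o$ and an end $\varpi$ placed at the bottom. The other ends form the set $\partial^*\T$. Let $\mathfrak h$ be the Busemann function that vanishes at $o$ and decreases towards $\varpi$, and call $y(w)=q^{\mathfrak h(w)}$ the \emph{height} of $w\in\T$. With the hyperbolic half space $\Hb=\R^d\times(0,\infty)$, put
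$$
\HT=\{\zf=(z,w)\in\Hb\times\T:\ z=(x,y),\ y=y(w)\}.
$$
The origin is $\of=(z_0,o)$, where $z_0=(0,1)$. Treebolic space proper is the case $d=1$.

Each edge of $\T$ carries a hyperbolic strip, and $p+1$ strips meet over each vertex. For $\alpha\in\R$ and $\beta>0$, the Laplacian $\Delta_{\alpha,\beta}$ acts inside the strips as $y^2(\Delta_x+\partial_y^2)+\alpha y\partial_y$. Over a vertex, the vertical derivative from below must be $\beta$ times the sum of the $p$ vertical derivatives from above. We write $\lambda_0$ for the bottom of the spectrum of $-\Delta_{\alpha,\beta}$. It vanishes precisely in the drift-free case $\beta pq^{\alpha-1}=1$.

These operators were constructed and studied by {\sc Bendikov, Saloff-Coste, Salvatori and Woess} \cite{BSSW1}, \cite{BSSW2}, \cite{BSSW3}. For $d=1$, it is proved in \cite{BSSW3} that a positive harmonic function splits into non-negative harmonic functions of $z$ and of $w$. The minimal ones are listed there when $\beta p=1$, which is the case where the projected operator on $\Hb$ is smooth. The other values of $\beta$ are left open, and the Martin compactification is not determined for any value of the parameters.

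The model for what one should expect is the work of {\sc Brofferio and Woess} \cite{BW}, who found the Green kernel asymptotics and the Martin compactification for the horocyclic product of two trees. For two hyperbolic planes, the minimal eigenfunctions were found by {\sc Brofferio, Salvatori and Woess} \cite{BSW}. The theory of {\sc Ancona} \cite{An}, which needs no homogeneity, does not apply to $\HT$, since this space is not Gromov hyperbolic.

In this paper we determine the Martin compactification of $\Delta_{\alpha,\beta}+\lambda$ for all $\alpha,\beta,d$ and all $\lambda\le\lambda_0$. In fact, in \S2 we introduce a much larger class of operators $L$, whose drift, Kirchhoff coefficients and potential may depend on the height without any periodicity. In \S3 we derive an exact formula for their Green kernel $G$, as a double integral of a positive function. In \S4 this leads to asymptotics which hold uniformly as the distance between the two points tends to infinity. We display here the resulting order of magnitude. Let $r$ be the height of the lowest point of the geodesic from $w$ to $w'$, let $R=\max\{y,y',|x-x'|\}$, and put $\kappa=\log_qp$. The explicit exponents $\sigma$ and $\nu$ are given in Lemma \ref{lem:classes}.

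\medskip\noindent
\textsc{Corollary \ref{cor:est}.} --- {\sl At large distances, the Green kernel of $\Delta_{\alpha,\beta}+\lambda$ satisfies
\begin{equation}\label{eq:order}
G(\zf,\zf')\asymp\frac{r^{\kappa}}{(yy')^{\sigma}R^{d}}\times
\begin{cases}
\Bigl(\dfrac rR\Bigr)^{2\nu}\Bigl[\Bigl(\dfrac y{y'}\Bigr)^{\nu}+\Bigl(\dfrac{y'}y\Bigr)^{\nu}\Bigr],&\lambda<\lambda_0,\\[12pt]
\dfrac{\log\frac{2y}r\,\log\frac{2R}{y'}+\log\frac{2y'}r\,\log\frac{2R}y}{\log^3(R/r)},&\lambda=\lambda_0.
\end{cases}
\end{equation}}

The main results are in \S5. Let $\wh\Hb=\Hb\cup\R^d\cup\{\bi\}$ and $\wh\T=\T\cup\partial^*\T\cup\{\varpi\}$ be the usual compactifications. The \emph{geometric compactification} $\wh\HT$ of \cite{BSSW2} is the closure of $\HT$ in $\wh\Hb\times\wh\T$. Let $\wh\HT{}^*$ be the closure in $\wh\Hb\times\wh\T\times[0,\infty]$, where the last coordinate is the height. It arises from $\wh\HT$ by replacing the single point $(\bi,\varpi)$ with an interval.

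\medskip\noindent
\textsc{Theorem \ref{thm:martin} \& Corollary \ref{cor:main}.} --- {\sl The Martin compactification of $\Delta_{\alpha,\beta}+\lambda$ is $\wh\HT{}^*$ for $\lambda<\lambda_0$, and $\wh\HT$ for $\lambda=\lambda_0$. The minimal boundary is the disjoint union of $\R^d$ and $\partial^*\T$, with one more point when $\lambda=\lambda_0$. Below the bottom of the spectrum, the same holds for every operator $L$ of \S2.}

\medskip
All Martin kernels are computed, along with their representing measures. Without periodicity, new phenomena appear at the bottom of the spectrum. We classify them under a moment condition, called \emph{tameness}.

\medskip\noindent
\textsc{Theorem \ref{thm:phases}.} --- {\sl Let $L$ be tame, with recurrent vertical motion and finite Green kernel. Its Martin compactification is $\wh\HT$ if and only if two explicit integrals converge, one for $\T$ and one for $\Hb$. If one of them diverges, the corresponding part of the Martin boundary is either a point or a union of line segments with a common endpoint.}

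\medskip
The ideas behind \S3 are classical. Splitting a diffusion path at its extrema goes back to {\sc Williams} \cite{Wi}; see also {\sc Pitman and Yor} \cite{PY}. For passage times as sums of exponential variables, see {\sc Kent} \cite{Ke}. For the Fourier reduction of height-dependent operators on a half space to strings, see {\sc Kwa\'snicki and Mucha} \cite{KM}. The boundary functions $\Phi^\T$ and $\Phi^\Hb$ of \S5 are the counterparts of the generalised spherical functions of \cite{BW}.

\section{Laplacians on treebolic space}

We always write $\zf=(z,w)$ and $z=(x,y)$, and primes or indices are passed on to all coordinates. Positive constants $c,C$ may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$, and $f\sim g$ for $f/g\to1$.

Edges are parametrised by height, and $dw$ means $dy$ on each edge. Put
$$
N(y)=p^{\lceil\log_qy\rceil}\asymp y^\kappa .
$$
A point of height $y$ has $N(y')/N(y)$ descendants at height $y'\ge y$. Let $d\xi$ be the measure on $\partial^*\T$ that gives mass $1/N(y(w))$ to the ends above $w$. The height $r=r(w,w')$ of the lowest point between $w$ and $w'$ is also defined for $w'\in\partial^*\T$. We have $w'\to\varpi$ if and only if $r(o,w')\to0$, and then $r(w,w')=r(o,w')$ eventually, for each $w$.

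The distance between $\zf$ and $\zf'$ is at most $2\log(R/r)+R/r$. It is at least $\log((y\vee y')/r)$, and at least the hyperbolic distance between $z$ and $z'$. Hence it tends to infinity if and only if $R/r$ does.

Call a positive measurable function $f$ on $(0,\infty)$ \emph{moderate} if $f(y')\le Cf(y)$ whenever $1/2\le y'/y\le2$. Given a moderate weight $\omega$ and a bounded measurable potential $V$ on $(0,\infty)$, let $-L$ be the self-adjoint operator associated with the form
$$
\mathcal E(f,g)=\int_{\HT}\bigl(\nabla f\cdot\nabla g+V(y)y^{-2}fg\bigr)\,\omega(y)\,dx\,dw
$$
and the measure $\omega(y)y^{-2}dx\,dw$. The gradient is the Euclidean one in $(x,y)$. The choice $\omega=\beta^{\lceil\log_qy\rceil}y^\alpha$, $V=-\lambda$ gives $L=\Delta_{\alpha,\beta}+\lambda$. More generally, $\alpha$ may be any bounded function of the height, and $\beta$ may vary from level to level between two positive bounds. \emph{Harmonic} functions are the continuous local weak solutions of $Lh=0$. For $\Delta_{\alpha,\beta}$ this is the usual notion \cite[Theorem 5.9]{BSSW1}.

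Summation over each level of $\T$ shows that a function of the height is harmonic if and only if it solves the \emph{vertical equation}
\begin{equation}\label{eq:vert}
(Af')'=Vy^{-2}Af,\qquad A=N\omega .
\end{equation}
The bottom $\lambda_0(L)$ of the spectrum of $-L$ equals that of the vertical operator in $\mathcal L^2(Ay^{-2}dy)$. For one inequality, lift a vertical test function to the subtree above a low vertex, and multiply it by a slowly varying cutoff in $x$. For the other, lift a positive vertical eigenfunction at the bottom of the vertical spectrum, and use the ground state transform. We assume from now on that $\lambda_0(L)\ge0$, since otherwise there are no positive harmonic functions.

Equation \eqref{eq:vert} then has a unique positive solution $\psi$ with $\psi(1)=1$ and $\int_1^\infty dy/(A\psi^2)=\infty$, its principal solution at infinity \cite[\S XI.6]{Ha}. We set
$$
a=A\psi^2,\qquad ds(y)=\frac{dy}{a(y)},\qquad S(u,v)=\int_u^vds,\qquad
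\chi(y)=\lim_{u\to0}\frac{S(u,y)}{S(u,1)} .
$$
Thus $S(1,\infty)=\infty$. We call $L$ \emph{vertically transient} if $S(0,1)<\infty$, in which case $\chi(y)=S(0,y)/S(0,1)$. Otherwise $L$ is \emph{vertically recurrent} and $\chi=1$. Both $\psi$ and $\psi\chi$ are positive solutions of \eqref{eq:vert}, so they are moderate by the one-dimensional Harnack inequality and scaling. Hence $a$ and $\chi$ are moderate. We also use
$$
\rho(y)=\frac y{a(y)},\qquad\wt\rho=\frac\rho{\chi^2},\qquad d\wt s=\frac{ds}{\chi^2},\qquad
\wt S(u,v)=\int_u^vd\wt s=\frac{S(u,v)}{\chi(u)\chi(v)} .
$$
Note that $ds=\rho\,dy/y$ and $d\wt s=\wt\rho\,dy/y$.

The ground state transform gives
\begin{equation}\label{eq:doob}
\mathcal E(\psi f,\psi g)=\int_{\HT}\nabla f\cdot\nabla g\;\frac{a(y)}{N(y)}\,dx\,dw .
\end{equation}
This Dirichlet form is locally comparable with those of \cite[\S4]{BSSW1}, so local volume doubling and Poincar\'e inequalities hold. Hence so do the local Harnack inequality and H\"older estimates \cite{St}. Let $G\le\infty$ be the minimal Green kernel of $L$. The Green kernel of \eqref{eq:doob} is
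$$
\Gamma(\zf,\zf')=\frac{G(\zf,\zf')}{\psi(y)\psi(y')} .
$$
It is finite off the diagonal, for instance, when there are two non-proportional positive harmonic functions. If it is finite, the Martin kernel of $L$ is $\psi(y)K(\zf,\zf')$, where $K(\zf,\zf')=\Gamma(\zf,\zf')/\Gamma(\of,\zf')$.

We use the following facts of Martin theory \cite[Chapter 11]{CC}. The Martin boundary consists of the limits of the Martin kernel as $\zf'$ leaves all compact sets. It contains every normalised minimal harmonic function. Every positive harmonic function is the integral of these minimal ones with respect to a unique finite measure.

A key quantity is
\begin{equation}\label{eq:theta}
\theta(u,v)=\int_u^v\frac{S(u,y)S(y,v)}{S(u,v)}\,a(y)\,dy
=\int_u^v\frac{\wt S(u,y)}{\wt S(u,v)}\,\frac{y\,\wt S(y,v)}{\wt\rho(y)}\,dy .
\end{equation}
It increases with the interval $(u,v)$. Since $\wt S(u,1)\to\infty$ as $u\to0$,
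$$
\theta(0,v):=\lim_{u\to0}\theta(u,v)=\int_0^v\frac{y\,\wt S(y,v)}{\wt\rho(y)}\,dy .
$$
In probabilistic terms, $2\theta(u,v)$ is the variance that each horizontal coordinate accumulates during a crossing of $(u,v)$.

\begin{dfn}
The operator $L$ is \emph{tame} if $\theta(0,v)=O(v^2)$ as $v\to\infty$. It is \emph{regular} if $\rho(u)\le C\rho(v)$ and $\wt\rho(v)\le C\wt\rho(u)$ for all $u\le v$. We also consider the conditions
$$
\CT\ \ \int_0^1S(u,1)\,u^\kappa\,ds(u)<\infty,\qquad
\CH\ \ \int_1^\infty\wt S(1,v)\,v^{-d}\,d\wt s(v)<\infty .
$$
\end{dfn}

Both conditions hold if $L$ is vertically transient, because $\wt S(1,\infty)=S(0,1)$.

\begin{lem}\label{lem:classes}
\emph{(a)} If $L$ is regular, then $\theta(0,v)\le Cv^2$ for all $v>0$, and \CT\ and \CH\ hold.

\emph{(b)} If $\lambda_0(L)>0$, then $L$ is regular and vertically transient.

\emph{(c)} For $\lambda\le\lambda_0$, the operator $\Delta_{\alpha,\beta}+\lambda$ is regular, with $\psi\asymp y^{-\sigma-\nu}$ and $\rho\asymp y^{2\nu}$. Here $q^{2\sigma}=\beta pq^{\alpha-1}$, and $\nu\ge0$ is given by
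$$
2\sqrt{\beta p}\,\cosh(\nu\log q)=(\beta p+1)\cosh(\gamma\log q)+(\beta p-1)\,\frac{\alpha-1}2\,\frac{\sinh(\gamma\log q)}\gamma ,
$$
where $\gamma^2=(\alpha-1)^2/4-\lambda$. Vertical recurrence, $\nu=0$ and $\lambda=\lambda_0$ are equivalent. For $\lambda=0$ we have $\nu=|\sigma|$.
\end{lem}

\begin{proof}
(a) Regularity gives, for $u\le v$,
\begin{equation}\label{eq:reg}
\begin{aligned}
c\rho(u)\log(v/u)&\le S(u,v)\le C\rho(v)\log(v/u),\\
c\wt\rho(v)\log(v/u)&\le\wt S(u,v)\le C\wt\rho(u)\log(v/u).
\end{aligned}
\end{equation}
Insert the upper bounds in the three integrals.

(b) We have $\int f'^2a\,dy\ge\lambda_0(L)\int f^2ay^{-2}dy$ for compactly supported $f$. Take $f=1$ on $[y,2y]$, $f=0$ outside $[u,v]$, and $f$ affine in $s$ in between. Letting $u\to0$ and $v\to\infty$ yields $S(0,y)\le C\rho(y)$. Also $S(0,y)\ge S(y/2,y)\ge c\rho(y)$. So $\rho\asymp S(0,\cdot)$ and $\wt\rho\asymp1/S(0,\cdot)$.

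(c) The map $f\mapsto f(q\,\cdot)$ preserves the solutions of \eqref{eq:vert}, and has determinant $q^{-2\sigma}$ by constancy of the Wronskian. By uniqueness, $\psi$ is an eigenvector. Write its eigenvalue as $q^{-\sigma-\nu}$. Then $\rho(qy)=q^{2\nu}\rho(y)$, and $S(1,\infty)=\infty$ forces $\nu\ge0$. The displayed equation is the trace of that map, computed from $y^2f''+\alpha yf'+\lambda f=0$ and $f'(q-)=\beta p\,f'(q+)$.

If $\nu=0$, then $\rho=\wt\rho\asymp1$, the operator is vertically recurrent, and $\lambda=\lambda_0$ by (b). If $\nu>0$, it is vertically transient and $\wt\rho\asymp y^{-2\nu}$. In that case Hardy's inequality for the weight $a\asymp y^{1-2\nu}$ shows that $\lambda<\lambda_0$.
\end{proof}

\section{A formula for the Green kernel}

For $u>0$ and a parameter $\mu$, let $\varphi(u,\cdot)$ solve
\begin{equation}\label{eq:string}
(af')'=\mu af
\end{equation}
with $f(u)=0$ and $(af')(u)=1$. For $\mu\ge0$ it is positive on $(u,\infty)$. Constancy of Wronskians gives $\varphi(u,v)=-\varphi(v,u)$ and, for $u<y\le T$,
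\begin{equation}\label{eq:W1}
\frac{\varphi(y,T)}{\varphi(u,T)}=\int_y^T\frac{\varphi(u,y)}{\varphi(u,v)^2}\,ds(v).
\end{equation}
By the product rule,
\begin{equation}\label{eq:W2}
\frac{\varphi(y,T)\varphi(y',T)}{\varphi(u,T)^2}
=\int_{y\vee y'}^T\frac{\varphi(u,y)\varphi(y',v)+\varphi(u,y')\varphi(y,v)}{\varphi(u,v)^3}\,ds(v).
\end{equation}
Iterating the Volterra equation $\varphi(u,v)=S(u,v)+\mu\int_u^vS(y,v)\varphi(u,y)a(y)\,dy$ shows that $\varphi(u,v)$ is entire in $\mu$, of order at most $1/2$. Its zeros are the negatives of the Dirichlet eigenvalues of $-a^{-1}(af')'$ on $(u,v)$. Denote the reciprocals of these eigenvalues by $t_1(u,v)>t_2(u,v)>\cdots$. Hadamard's theorem and the first order term in $\mu$ give
$$
D(u,v):=\frac{\varphi(u,v)}{S(u,v)}=\prod_{i\ge1}\bigl(1+\mu\,t_i(u,v)\bigr),\qquad\sum_{i\ge1}t_i(u,v)=\theta(u,v).
$$
By the min-max principle, each $t_i$ increases with the interval. So the sequences $t=(t_i)$ satisfy
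\begin{equation}\label{eq:nested}
\|t(I)-t(I')\|_1=\theta(I)-\theta(I')\qquad\text{for intervals }I'\subset I .
\end{equation}
Put $t(u,u)=0$. If $\theta(0,v)<\infty$, define $t(0,v)$ and $D(0,v)$ as monotone limits. Since $\theta$ is continuous, \eqref{eq:nested} shows that $t(u,v)$ is continuous in $\ell^1$, including these boundary cases.

We write $\ell=v-u$. On the upper half of $(u,v)$ the weight $a$ is comparable with a constant, so that $t_i(u,v)\ge c\ell^2/i^2$ by min-max. We shall also need
\begin{equation}\label{eq:C0}
\theta(u,v)\le C_0\,\ell^2 .
\end{equation}
This always holds when $v/u$ is bounded. Thus it holds for all $0\le u<v$ if $L$ is regular. If $L$ is tame, it holds as long as $v$ is bounded away from $0$.

For $y,y'\in[u,v]$, let $k_{u,v}^{y,y'}$ be the function on $\R^d$ with Fourier transform
\begin{equation}\label{eq:k}
\wh k_{u,v}^{y,y'}(\eta)=\frac{D(u,y)D(y',v)}{D(u,v)^3},\qquad\mu=|\eta|^2 .
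\end{equation}

\begin{lem}\label{lem:k}
Assume \eqref{eq:C0}. The following estimates are uniform for given $C_0$.

\emph{(a)} The function $k=k_{u,v}^{y,y'}$ is a probability density, strictly decreasing in $|x|$, and
$$
k(x)\le C\ell^{-d}e^{-c|x|/\ell},\qquad k(x)\ge c_M\,\ell^{-d}\ \text{ if }|x|\le M\ell .
$$

\emph{(b)} It is continuous in $(u,v,y,y',x)$. If $k_i=k_{u_i,v}^{y_i,y_i'}$ with $u_1,u_2\le v/2$, then
$$
|k_1(x_1)-k_2(x_2)|\le Cv^{-d}\bigl(\delta/v^2+|x_1-x_2|/v\bigr),
$$
where
$$
\delta=\|t(u_1,y_1)-t(u_2,y_2)\|_1+\|t(y_1',v)-t(y_2',v)\|_1+\|t(u_1,v)-t(u_2,v)\|_1 .
$$
\end{lem}

\begin{proof}
(a) For $0\le t'\le t$, the quotient $(1+\mu t')/(1+\mu t)$ is the Laplace transform of $tBE$. Here $E$ is a standard exponential variable and $B$ is an independent Bernoulli variable of mean $1-t'/t$. Hence \eqref{eq:k} equals $\Ex\,e^{-\mu\tau}$, where
$$
\tau=\sum_it_i(u,v)\,(E_i+B_i'E_i'+B_i''E_i'')
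$$
with independent variables of these two kinds. Therefore
\begin{equation}\label{eq:mix}
k(x)=\Ex\bigl[(4\pi\tau)^{-d/2}e^{-|x|^2/4\tau}\bigr].
\end{equation}
With $\theta=\theta(u,v)$, we have $\Ex\,\tau\le3\theta$ and $\Ex\,e^{\tau/2\theta}\le\prod_i(1-t_i/2\theta)^{-3}\le8$. Moreover
\begin{equation}\label{eq:decay}
\Ex\,e^{-\mu\tau}\le1/D(u,v)\le\prod_i(1+c\mu\ell^2/i^2)^{-1},
\end{equation}
which decays faster than any power of $\mu\ell^2$. Integration against $\mu^{d-1}d\mu$ gives $\Ex\,\tau^{-d}\le C\ell^{-2d}$.

The upper bound now follows from $|x|^2/4\tau\ge|x|/(2\sqrt\theta)-\tau/4\theta$ and the Cauchy--Schwarz inequality. By Markov's inequality, $c\le\tau/\ell^2\le C$ with probability at least $1/2$, which gives the lower bound.

(b) We have $|\log\wh k_1-\log\wh k_2|\le3\delta|\eta|^2$, so $|\wh k_1-\wh k_2|\le3\delta|\eta|^2\max\{\wh k_1,\wh k_2\}$. Both statements follow by Fourier inversion and \eqref{eq:decay}.
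\end{proof}

For $0<u\le y\wedge y'$, define
$$
j_{u,v}(z,z')=\frac{S(y',v)}{S(u,v)^3}\,k_{u,v}^{y,y'}(x-x'),\qquad
J_u(z,z')=\int_{y\vee y'}^\infty j_{u,v}(z,z')\,ds(v).
$$

\begin{thm}\label{thm:green}
For every $L$ with $\lambda_0(L)\ge0$ and all $\zf\ne\zf'$,
$$
\Gamma(\zf,\zf')=\Gamma_1(\zf,\zf')+\Gamma_1(\zf',\zf),\quad\text{where}\quad
\Gamma_1(\zf,\zf')=\int_0^{r}S(u,y)\,J_u(z,z')\,N(u)\,ds(u).
$$
\end{thm}

One should think of $u$ and $v$ as the lowest and the highest level of a path from $\zf$ to $\zf'$. The two terms correspond to the order in which these levels are visited.

\begin{proof}
Let $0<u_0<1<T$, and let $F$ be the component of $o$ in $\{w:u_0<y(w)<T\}$. The sets $\Omega=\R^d\times F$ exhaust $\HT$, and their Dirichlet Green kernels $\Gamma^\Omega$ increase to $\Gamma$. The Fourier transform in $x$ turns \eqref{eq:doob} into the forms
$$
\mathcal E_\mu(f,g)=\int_F(f'g'+\mu fg)\,\frac aN\,dw,\qquad\mu=|\eta|^2 .
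$$
We claim that the Dirichlet Green kernel of $\mathcal E_\mu$ is
\begin{equation}\label{eq:tree}
\varphi(y,T)\varphi(y',T)\int_{u_0}^{r(w,w')}\frac{N(u)\,ds(u)}{\varphi(u,T)^2}.
\end{equation}
As a function of $w$, it vanishes on $\partial F$. Write it as $fm$ with $f(w)=\varphi(y,T)$, which is a positive solution on $F$ of the equation associated with $\mathcal E_\mu$. The flux $m'f^2a/N$ equals $f(w')$ on the segment from the bottom of $F$ to $w'$, and vanishes elsewhere. So for each test function $g$,
$$
\mathcal E_\mu(fm,g)=\int_Fm'\,(g/f)'f^2\,\frac aN\,dw=g(w'),
$$
which proves the claim.

Insert \eqref{eq:W2} into \eqref{eq:tree} and use \eqref{eq:k}. This shows that, almost everywhere, $\Gamma^\Omega$ is given by the stated formula with the integrals restricted to $u>u_0$ and $v<T$. On that range the integrand is at most $C\ell^{-1-d}e^{-c|x-x'|/\ell}$, and $\ell\ge(y\vee y')-r$. So the restricted integral is continuous off the diagonal, and equals $\Gamma^\Omega$ there. Let $u_0\to0$ and $T\to\infty$.
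\end{proof}

\section{Asymptotics of the Green kernel}

In this section $L$ is tame. We first show that heights $v$ much smaller than $R=\max\{y,y',|x-x'|\}$ contribute little to $J_u$.

\begin{lem}\label{lem:loc}
If $u\le\min\{y,y',R/2\}$, then
$$
J_u(z,z')\asymp J_u^*:=\int_{2R}^\infty\frac{S(y',v)}{S(u,v)^3}\,v^{-d}\,ds(v).
$$
For $0<\ep<1$, the range $v\le\ep R$ contributes at most $C\ep J^*_u$ to $J_u(z,z')$. The constants are uniform when $y\vee y'$ is bounded away from $0$, and without restriction when $L$ is regular.
\end{lem}

\begin{proof}
Write $k=k_{u,v}^{y,y'}(x-x')$. For $v\ge2R$ we have $k\asymp v^{-d}$ by Lemma \ref{lem:k}. Integrating only over $[2R,4R]$ shows that
$$
J_u^*\ge c\,\frac{S(y',2R)}{S(u,2R)^3}\,\frac{R^{1-d}}{a(R)} .
$$
Now let $y\vee y'<v\le2R$. Either $R=|x-x'|$, or $R\le v$ and $\ell\ge R/2$. In both cases $k\le C\ell^{-d}e^{-cR/\ell}$. Since $a$ is moderate and $S(u,v)\ge c\ell/a(v)$, the quotients $a(R)/a(v)$ and $S(u,2R)/S(u,v)$ are at most $C(R/\ell)^C$. Hence
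$$
j_{u,v}(z,z')/a(v)\le C(R/\ell)^Ce^{-cR/\ell}J_u^*/R\le CJ_u^*/R .
$$
Integrate with respect to $dv$.
\end{proof}

In the range of the lemma, the monotonicity of $J_u^*$ in $u$ and $y'$ implies
\begin{equation}\label{eq:mono}
J_u(z,z')\le CJ_{u_1}(z,z')\ \text{ if }u\le u_1,\qquad
J_u(z,z')\le CJ_u(z',z)\ \text{ if }y\le y' .
\end{equation}

\begin{lem}\label{lem:ratio}
Fix $M>1$. For $i=1,2$, let $|x_i|\le M$, $1/M\le y_i\le M$ and $0<u_i\le y_i\wedge y'$. Suppose that $u_1=u_2$ or that $u_1,u_2\ge1/M$.

\emph{(a)} As $v\to\infty$, uniformly subject to these conditions and to $y'<v$, $|x'|\le Mv$,
$$
j_{u_1,v}(z_1,z')\sim j_{u_2,v}(z_2,z')\quad\text{and}\quad j_{u_1,v}(z',z_1)\sim j_{u_2,v}(z',z_2).
$$
If also $1/M\le y'\le M$, then $j_{u_1,v}(z_1,z')\sim j_{u_1,v}(z',z_1)$.

\emph{(b)} The same three relations hold for $J$ in place of $j$, uniformly as $z'\to\bi$.
\end{lem}

\begin{proof}
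(a) The quotients of the factors $S(\cdot,v)$ tend to $1$, because $S(1,\infty)=\infty$. By Lemma \ref{lem:k}, it remains to see that $\delta=o(v^2)$ in each of the three cases. Intervals inside $[0,M]$ contribute at most $2\theta(0,M)$ to $\delta$. Every other pair of distinct intervals in $\delta$ has the form $(b,h)$, $(b',h)$ with $1/M\le b\le b'\le M$ and $h\le v$.

Fix $T>M$ and compare the integrands of $\theta(b',h)$ and $\theta(b,h)$ in \eqref{eq:theta}. For $y\ge T$ their quotient is at least $1-S(b,b')/S(b,y)$. For $y\le T$ both are bounded by a constant depending on $M$ and $T$. So
$$
\theta(b,h)-\theta(b',h)\le C_{M,T}+\theta(0,v)\,S(1/M,M)/S(M,T).
$$
Use \eqref{eq:nested}, divide by $v^2$, and let first $v$ and then $T$ tend to infinity.

(b) Let $R'=y'\vee|x'|$. Then $R'\to\infty$, and $R\sim R'$ for each pair $(z_i,z')$. By Lemma \ref{lem:loc}, the range $v\le\ep R'$ contributes at most a fraction $C\ep$ to each integral. For large $R'$, the remaining range is $v>y'\vee\ep R'$ for all of them. There (a) applies, with $M\vee\ep^{-1}$ in place of $M$.
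\end{proof}

The asymptotics will be expressed by one kernel on each factor:
$$
\begin{aligned}
I^\T(w,w')&=\int_0^rS(u,y)N(u)\,ds(u),\\
I^\Hb(z,z')&=\int_{y\vee y'}^\infty\frac{S(y',v)}{\chi(v)^3}\,k_{0,v}^{y,y'}(x-x')\,ds(v).
\end{aligned}
$$
They are finite under \CT\ and \CH, respectively, and identically infinite otherwise.

\begin{thm}\label{thm:asy}
Let $L$ be regular. Then, uniformly as $R/r\to\infty$,
$$
G(\zf,\zf')\sim\psi(y)\psi(y')\,\frac{\chi(R)^3}{S(r,R)^3}\,
\Bigl[I^\T(w,w')\,I^\Hb(z,z')+I^\T(w',w)\,I^\Hb(z',z)\Bigr].
$$
Moreover,
$$
I^\T(w,w')\asymp r^\kappa\rho(r)S(r/2,y)\quad\text{and}\quad I^\Hb(z,z')\asymp R^{-d}\rho(R)S(y',2R)\chi(R)^{-3}.
$$
\end{thm}

\begin{proof}
\emph{Step 1.} From \eqref{eq:theta},
$$
\theta(0,v)-\theta(u,v)=\int_0^v\min\Bigl\{1,\frac{\wt S(h,v)}{\wt S(u,v)}\Bigr\}\frac{h\,\wt S(h,v)}{\wt\rho(h)}\,dh .
$$
The minimum is at most $C(1+\log(v/h))/(1+\log(v/u))$. This is clear for $h\le u$. For $h>u$, apply \eqref{eq:reg} to $\wt S(u,h)$ and $\wt S(h,v)$. We get
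\begin{equation}\label{eq:tdiff}
\theta(0,v)-\theta(u,v)\le Cv^2/(1+\log(v/u)).
\end{equation}
The right hand side increases in $v\ge u$, so it also bounds $\theta(0,y)-\theta(u,y)$ for $u\le y\le v$.

\emph{Step 2.} For $u\le\min\{y,y',R/2\}$, put
$$
I_u=\frac{S(u,R)^3}{\chi(R)^3}J_u(z,z')
=\chi(y')\int_{y\vee y'}^\infty\Bigl(\frac{\wt S(u,R)}{\wt S(u,v)}\Bigr)^3\wt S(y',v)\,k_{u,v}^{y,y'}(x-x')\,d\wt s(v)
$$
and $B=\chi(y')\wt S(y',2R)\wt\rho(R)R^{-d}$. For $v\ge2R$, regularity gives
$$
\wt S(y',v)\wt\rho(v)\le C\log(v/R)\,\wt S(y',2R)\wt\rho(R).
$$
The quotient in the integral is at most $1$ there, and bounded below on $[2R,4R]$. With Lemma \ref{lem:loc}, it follows that $I_u\asymp B$, and that the range $v\notin[\ep R,R/\ep]$ contributes at most $C\sqrt\ep\,B$. As $u\to0$, the integrand tends to that of $I^\Hb(z,z')$. By dominated convergence, both statements hold for $I^\Hb(z,z')$ as well. In particular, $I^\Hb$ has the stated order.

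Now fix $\ep$ and let $R/u\to\infty$. For $v\in[\ep R,R/\ep]$ we have $|\wt S(R,v)|\le C_\ep\wt\rho(R)$, while $\wt S(u,R)\ge c\wt\rho(R)\log(R/u)$. So the quotient tends to $1$. By Step 1 and Lemma \ref{lem:k}, also $k_{u,v}^{y,y'}(x-x')\sim k_{0,v}^{y,y'}(x-x')$ on that range. All of this is uniform. Hence $I_u\sim I^\Hb(z,z')$, uniformly as $R/u\to\infty$.

\emph{Step 3.} By Step 2,
$$
\Gamma_1(\zf,\zf')\sim\frac{\chi(R)^3}{S(r,R)^3}\,I^\Hb(z,z')\int_0^r\Bigl(\frac{S(r,R)}{S(u,R)}\Bigr)^3S(u,y)N(u)\,ds(u).
$$
For $u\le r$, regularity gives
$$
S(u,y)N(u)\rho(u)\le C\log(2r/u)\,u^\kappa\rho(r)S(r/2,y),
$$
and the reverse estimate holds on $[r/4,r/2]$. So $I^\T$ has the stated order, and the range $u\le\ep r$ contributes a fraction of it that is uniformly small with $\ep$. The quotient $S(r,R)/S(u,R)$ is at most $1$. It tends to $1$ uniformly on $[\ep r,r]$, since there $S(u,r)\le C_\ep\rho(r)$, while $S(r,R)\ge c\rho(r)\log(R/r)$. Thus the last integral is asymptotic to $I^\T(w,w')$. Theorem \ref{thm:green} completes the proof.
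\end{proof}

Inserting Lemma \ref{lem:classes}(c), we obtain the following.

\begin{cor}\label{cor:est}
For all $\alpha,\beta$ and $\lambda\le\lambda_0$, the Green kernel of $\Delta_{\alpha,\beta}+\lambda$ satisfies \eqref{eq:order} whenever $R/r$ is sufficiently large.
\end{cor}

\section{Positive harmonic functions and the Martin compactification}

We continue to assume that $L$ is tame. Functions on $\Hb$ or $\T$ are regarded as functions on $\HT$. \emph{Within the proofs}, ``harmonic'' and ``minimal'' refer to the form \eqref{eq:doob}; that is, we omit the factor $\psi$.

For $\zeta\in\R^d$ and $\xi\in\partial^*\T$, define the \emph{Poisson kernels}
$$
P(z,\zeta)=\chi(y)\int_y^\infty k_{0,v}^{y,0}(x-\zeta)\,d\wt s(v),\qquad
Q(w,\xi)=\int_0^{r(w,\xi)}N(u)\,ds(u).
$$
The kernel $P$ is finite and continuous if $\int_1^\infty v^{-d}d\wt s(v)<\infty$, and identically infinite otherwise. The same holds for $Q$, with the condition $\int_0^1u^\kappa ds(u)<\infty$. These conditions follow from \CH\ and \CT, respectively. We also set
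$$
\Phi^\Hb(z,z')=\int_{\R^d}P(z,\zeta)P(z',\zeta)\,d\zeta,\qquad
\Phi^\T(w,w')=\int_{\partial^*\T}Q(w,\xi)Q(w',\xi)\,d\xi .
$$

\begin{lem}\label{lem:PQ}
\emph{(a)} When finite, the functions $\psi P(\cdot,\zeta)$ and $\psi Q(\cdot,\xi)$ are harmonic. No two of them are proportional, and none is proportional to $\psi$.

\emph{(b)} With values in $(0,\infty]$,
\begin{gather*}
\int P(z,\zeta)\,d\zeta=S(0,1),\qquad\int Q(w,\xi)\,d\xi=S(0,y),\\
\Phi^\Hb(z,z')=\chi(y)I^\Hb(z,z')+\chi(y')I^\Hb(z',z),\\
\Phi^\T(w,w')=I^\T(w,w')+I^\T(w',w).
\end{gather*}

\emph{(c)} Under \CH, no two of the functions $P(z,\cdot)$, $z\in\Hb$, are proportional. Under \CT, the same is true for the functions $Q(w,\cdot)$, $w\in\T$.
\end{lem}

\begin{proof}
\emph{The kernel $P$.} Let $P^T$ be defined like $P$, with the integral stopped at $T$. Put $\phi(y)=\chi(y)D(0,y)=\lim_{u\to0}\varphi(u,y)/S(u,1)$. In this limit, \eqref{eq:W1} and \eqref{eq:W2} hold with $\phi$ in place of $\varphi(u,\cdot)$. By the first identity, the Fourier transform of $P^T$ in $x-\zeta$ is
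\begin{equation}\label{eq:Phat}
\int_y^T\frac{\phi(y)}{\phi(v)^2}\,ds(v)=\frac{\varphi(y,T)}{\phi(T)} .
\end{equation}
This solves \eqref{eq:string} in $y$, and decays rapidly in $\eta$ by \eqref{eq:decay}. So $P^T(\cdot,\zeta)$ is harmonic on $\{y<T\}$, and its increasing limit is harmonic if finite. By Lemma \ref{lem:k}, $P$ is strictly decreasing in $|x-\zeta|$, which gives the assertions on $P$ in (a).

At $\mu=0$, \eqref{eq:Phat} equals $S(y,T)/\chi(T)$, which tends to $S(0,1)$. The limit of \eqref{eq:W2} is the Fourier transform of the formula for $\Phi^\Hb$, with all integrals over $v$ stopped at $T$. Monotone convergence yields (b).

Under \CH\ we have $\Phi^\Hb(z,z)<\infty$, so that $P^T(z,\cdot)\to P(z,\cdot)$ in $\mathcal L^2$. Suppose that $P(z_1,\cdot)$ and $P(z_2,\cdot)$ are proportional. Their maximum points show that $x_1=x_2$. If $y_1<y_2$, then \eqref{eq:W1} and the monotonicity of $D$ give
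$$
\frac{\varphi(y_2,T)}{\varphi(y_1,T)}\le\frac1{D(y_1,y_2)}\int_{y_2}^T\frac{S(y_1,y_2)}{S(y_1,v)^2}\,ds(v)\le\frac1{D(y_1,y_2)} .
$$
By \eqref{eq:Phat}, the quotient of the two Fourier transforms then tends to $0$ as $|\eta|\to\infty$. This is a contradiction.

\emph{The kernel $Q$.} The flux $(a/N)\partial_yQ(\cdot,\xi)$ equals $1$ on the geodesic from $\varpi$ to $\xi$, and $0$ elsewhere. This gives (a). Let $E_u(w)$ be the set of ends above the ancestor of $w$ at height $u$. It has measure $1/N(u)$, and
$$
Q(w,\xi)=\int_0^y\mathbf 1_{E_u(w)}(\xi)\,N(u)\,ds(u).
$$
The set $E_u(w)\cap E_{u'}(w')$ has measure $1/N(u\vee u')$ if $u\wedge u'\le r$, and is empty otherwise. Now (b) follows from Fubini's theorem.

Finally, $Q(w_1,\cdot)$ and $Q(w_2,\cdot)$ agree near $\varpi$, so they are equal if they are proportional. Their maxima then give $y_1=y_2$. An end above $w_1$ gives $r(w_1,w_2)=y_1$, whence $w_1=w_2$.
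\end{proof}

If the height stays bounded while $w'$ leaves all compact sets, then $w'\to\varpi$. If $w'\to\xi\in\partial^*\T$, then $y'\to\infty$. So the boundary of $\wh\HT{}^*$ consists of the points in the left column below. To each of them we attach a function $f$ on $\HT$.
\begin{equation}\label{eq:table}
\begin{array}{ll|l}
\text{boundary point}&&f(\zf)\\ \hline
(\bi,w_*,y_*),&w_*\in\T&\Phi^\T(w,w_*)\rule{0pt}{13pt}\\
(\bi,\xi,\infty),&\xi\in\partial^*\T&Q(w,\xi)\\
(z_*,\varpi,y_*),&z_*\in\Hb&\Phi^\Hb(z,z_*)\\
(\zeta,\varpi,0),&\zeta\in\R^d&P(z,\zeta)\\
(\bi,\varpi,t),&0\le t<\infty&\chi(y)+\chi(t)\\
(\bi,\varpi,\infty)&&1
\end{array}
\end{equation}
Here $\chi(0)=\lim_{t\to0}\chi(t)$.

\begin{pro}\label{pro:limits}
If $\zf'$ tends to a point of \eqref{eq:table}, then $K(\zf,\zf')\to f(\zf)/f(\of)$ for every $\zf$. Here we assume that $G$ is finite, that \CT\ holds in the first two rows, and that \CH\ holds in the next two.
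\end{pro}

\begin{proof}
\emph{Case 1: $z'\to\bi$ and $w'\to w_*\in\T\cup\partial^*\T$.} Then $r(w,w')\to r(w,w_*)>0$. Fix $0<u_0<r(o,w_*)$ and put $n=J_{u_0}(z',z_0)$, which does not depend on $\zf$. By Lemma \ref{lem:ratio}(b), $J_u(z',z)/n\to1$ for each $u<r(w,w_*)$. By the same lemma and \eqref{eq:mono}, this quotient is bounded uniformly in $u\le r(w,w')$.

If $w_*\in\T$, the same is true for $J_u(z,z')/n$, by the third relation in Lemma \ref{lem:ratio}(b). Theorem \ref{thm:green} and dominated convergence give
$$
\Gamma(\zf,\zf')/n\to I^\T(w,w_*)+I^\T(w_*,w)=\Phi^\T(w,w_*).
$$
If $w_*=\xi\in\partial^*\T$, then $S(1,y')\to\infty$, and $\Gamma_1(\zf,\zf')=O(n)$ by \eqref{eq:mono}. Also $S(u,y')/S(1,y')\to1$, with the bound $1+|S(u,1)|$. So
$$
\frac{\Gamma(\zf,\zf')}{n\,S(1,y')}\to Q(w,\xi).
$$

In the other cases $w'\to\varpi$. Then $r\to0$, and $r$ is eventually the same for $\zf$ and $\of$. Furthermore, $S(u,y)/S(u,1)\to\chi(y)$ uniformly in $u\le r$.

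\smallskip
\emph{Case 2: $w'\to\varpi$ and $z'$ tends to a point of $\Hb\cup\R^d$.} This time put $n=\int_0^rS(u,1)^{-2}N(u)\,ds(u)$, which is finite. By Theorem \ref{thm:green}, $\Gamma(\zf,\zf')/n$ is an average over $u\le r$ of
\begin{equation}\label{eq:avg}
\frac{S(u,y)}{S(u,1)}\,S(u,1)^3J_u(z,z')+\frac{S(u,y')}{S(u,1)}\,S(u,1)^3J_u(z',z).
\end{equation}
For small $u$ and $v\ge y$ we have $S(u,1)/S(u,v)\le C/\chi(v)$ and $k\le Cv^{-d}$. The function $(1+|S(1,v)|)\chi(v)^{-3}v^{-d}$ is $ds$-integrable over $(y,\infty)$ by \CH, and a multiple of it dominates the integrands below.

If $z'\to z_*\in\Hb$, the continuity of $k$ shows that \eqref{eq:avg} tends to
$$
\chi(y)I^\Hb(z,z_*)+\chi(y_*)I^\Hb(z_*,z)=\Phi^\Hb(z,z_*),
$$
uniformly in $u\le r$.

If $z'\to\zeta\in\R^d$, divide \eqref{eq:avg} by $S(y',1)$. Since $S(y',v)/S(y',1)\to\chi(v)$, the first term tends to $P(z,\zeta)$, uniformly in $u\le r$. The second is at most
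$$
\frac{C\,S(u,y')}{S(u,1)\,S(y',1)} .
$$
This tends to $0$, because $S(0,y')\to0$ in the vertically transient case and $S(y',1)\to\infty$ in the vertically recurrent case.

\smallskip
\emph{Case 3: $z'\to\bi$, $w'\to\varpi$ and $y'\to t\in[0,\infty]$.} Lemma \ref{lem:ratio}(b) gives
$$
\Gamma_1(\zf,\zf')\sim\chi(y)\,\Gamma_1(\of,\zf')\quad\text{and}\quad\Gamma_1(\zf',\zf)\sim\Gamma_1(\zf',\of).
$$
In the vertically recurrent case, this already yields $K(\zf,\zf')\to1$. In the vertically transient case, it suffices to show that
$$
\Gamma_1(\zf',\of)/\Gamma_1(\of,\zf')\to\chi(t),\qquad\text{where }\chi(\infty)=\infty .
$$
Now $S(u,y')/S(u,1)\to\chi(t)$ uniformly in $u\le r$. If $0<t<\infty$, the quotient $J_u(z',z_0)/J_u(z_0,z')$ tends to $1$ uniformly, by Lemma \ref{lem:ratio}(b). By \eqref{eq:mono}, it is bounded above if $t=0$ and bounded away from $0$ if $t=\infty$. The claim follows in each case.
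\end{proof}

\begin{thm}\label{thm:martin}
Let $L$ be tame, and assume \CT\ and \CH. Then $G$ is finite, and the following holds.

\emph{(I)} The Martin compactification is $\wh\HT{}^*$ if $L$ is vertically transient, and $\wh\HT$ if $L$ is vertically recurrent. The Martin kernels on the boundary are the functions $\psi f/f(\of)$, with $f$ as in \eqref{eq:table}.

\emph{(II)} Up to normalisation, the minimal harmonic functions are $\psi P(\cdot,\zeta)$, $\zeta\in\R^d$, and $\psi Q(\cdot,\xi)$, $\xi\in\partial^*\T$, together with $\psi$ in the vertically recurrent case. Every positive harmonic function has a unique representation
$$
h(\zf)=\psi(y)\Bigl(c+\int_{\R^d}P(z,\zeta)\,dm_1(\zeta)+\int_{\partial^*\T}Q(w,\xi)\,dm_2(\xi)\Bigr)
$$
with Radon measures $m_1,m_2$ and $c\ge0$, where $c=0$ in the vertically transient case.
\end{thm}

\begin{proof}
The Green kernel is finite by Lemma \ref{lem:PQ}(a). By Proposition \ref{pro:limits} and compactness, the Martin boundary consists of the normalised functions in \eqref{eq:table}.

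(II) Suppose that a minimal function dominates $\int P(\cdot,\zeta)g(\zeta)\,d\zeta$ for some continuous $g>0$. Then the integral over any ball is proportional to it. Shrinking the ball shows that all the $P(\cdot,\zeta)$ are proportional, which is false. The same argument applies to $Q$. So the functions $\Phi^\Hb(\cdot,z_*)$ and $\Phi^\T(\cdot,w_*)$ are not minimal. In the vertically transient case, neither are those in the last two rows of \eqref{eq:table}, by Lemma \ref{lem:PQ}(b). Only the functions listed in (II) remain.

Horizontal translations and height-preserving automorphisms of $\T$ preserve $L$ and the kernels $P$, $Q$. They act transitively on $\R^d$ and on $\partial^*\T$, respectively. So either all or none of the $P(\cdot,\zeta)$ are minimal. If none were, all minimal functions would be independent of $x$, and hence so would all positive harmonic functions. This is false for $P(\cdot,\zeta)$. Likewise, all $Q(\cdot,\xi)$ are minimal, because they are not functions of $z$ alone.

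In the vertically recurrent case, consider the representing measure of the function $1$. Write its parts on the two families as $\int P\,dm_1$ and $\int Q\,dm_2$. By uniqueness, $m_1$ and $m_2$ are invariant under the above groups, so they are multiples of $d\zeta$ and $d\xi$. By Lemma \ref{lem:PQ}(b) they must vanish. Hence $1$ is minimal. The formula for $h$ is now the Martin representation.

(I) By Lemma \ref{lem:PQ}(b), the non-minimal functions of \eqref{eq:table} are represented, up to constant factors, by
$$
P(z_*,\zeta)\,d\zeta,\qquad Q(w_*,\xi)\,d\xi,\qquad d\xi+\chi(t)\,d\zeta,\qquad d\zeta .
$$
The last two occur only in the vertically transient case, where $\chi$ is strictly increasing. The first two densities are not constant. With Lemma \ref{lem:PQ}(c), we see that no two of these measures are proportional. So distinct points of \eqref{eq:table} have distinct Martin kernels, except that all points $(\bi,\varpi,t)$ have the same kernel in the vertically recurrent case. Together with Proposition \ref{pro:limits}, this proves (I).
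\end{proof}

In view of Lemma \ref{lem:classes}, we have in particular the following.

\begin{cor}\label{cor:main}
For every moderate $\omega$, every bounded $V$ and every $\lambda<\lambda_0(L)$, Theorem \ref{thm:martin} applies to $L+\lambda$, whose Martin compactification is $\wh\HT{}^*$. It also applies to $\Delta_{\alpha,\beta}+\lambda_0$ for all $\alpha,\beta$, where the Martin compactification is $\wh\HT$. Thus $\Delta_{\alpha,\beta}$ itself has the Martin compactification $\wh\HT$ if $\beta pq^{\alpha-1}=1$, and $\wh\HT{}^*$ otherwise.
\end{cor}

The two integral conditions can fail only in the vertically recurrent case. We now show that they are necessary, and find the Martin boundary of all remaining tame operators.

\begin{thm}\label{thm:phases}
Let $L$ be tame and vertically recurrent, with finite Green kernel. Its Martin compactification is $\wh\HT$ if and only if \CT\ and \CH\ hold. In general, the Martin boundary consists of the functions $\psi f/f(\of)$ with $f\in\{1\}\cup\mathcal M_\T\cup\mathcal M_\Hb$, where
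$$
\mathcal M_\T=\begin{cases}
\{\Phi^\T(\cdot,w_*),\ Q(\cdot,\xi):w_*\in\T,\ \xi\in\partial^*\T\}&\text{if \CT\ holds},\\
\{Q(\cdot,\xi)+c:\xi\in\partial^*\T,\ c\ge0\}&\text{if \CT\ fails and }Q<\infty,\\
\emptyset&\text{if }Q\equiv\infty,
\end{cases}
$$
and $\mathcal M_\Hb$ is defined in the same way by $\Phi^\Hb$, $P$ and \CH. The minimal ones come from $1$ and from those of the $P(\cdot,\zeta)$, $Q(\cdot,\xi)$ which are finite.
\end{thm}

\begin{proof}
We return to the proof of Proposition \ref{pro:limits}, along a sequence for which $K(\cdot,\zf')$ converges to some $h$. Case 3 is unchanged.

Suppose that \CT\ fails, and consider Case 1. Split $\Gamma$ into its parts with $u<\ep$ and with $u>\ep$. By Lemma \ref{lem:ratio}(b), and since $\chi=1$, the quotient of the first parts for $\zf$ and for $\of$ is eventually within $\delta_\ep$ of $1$, where $\delta_\ep\to0$ as $\ep\to0$.

If $w_*\in\T$, the second part is $O(n)$, while $\Gamma(\of,\zf')/n\to\infty$ by Fatou's lemma. So $h=1$. If $w_*=\xi$, the second part divided by $nS(1,y')$ tends to $Q^\ep(w,\xi)=\int_\ep^{r(w,\xi)}N\,ds$, as before. Along a subsequence, $nS(1,y')/\Gamma(\of,\zf')$ has a finite limit $b\ge0$. Then $b\,Q^\ep(o,\xi)\le1$ and
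$$
h(\zf)=b\,Q^\ep(w,\xi)+\bigl(1+O(\delta_\ep)\bigr)\bigl(1-b\,Q^\ep(o,\xi)\bigr).
$$
Let $\ep\to0$. If $Q\equiv\infty$, then $b=0$ and $h=1$. Otherwise $h$ lies on the line segment between $1$ and $Q(\cdot,\xi)/Q(o,\xi)$.

Suppose that \CH\ fails, and consider Case 2. Split $\Gamma$ at $v=T$. By Lemma \ref{lem:ratio}(a), the quotient of the parts with $v>T$ for $\zf$ and for $\of$ is eventually as close to $1$ as we wish, if $T$ is large. If $z'\to z_*\in\Hb$, the part with $v<T$ is $O(n)$, while $\Gamma(\of,\zf')/n\to\infty$ by Fatou's lemma. So $h=1$. If $z'\to\zeta$, the part with $v<T$, divided by $nS(y',1)$, tends to $P^T(z,\zeta)$. As above, $h=1$ if $P\equiv\infty$, and otherwise $h$ lies between $1$ and $P(\cdot,\zeta)/P(z_0,\zeta)$.

So the Martin boundary is contained in the stated set. If either condition fails, distinct boundary points of $\wh\HT$ have the same kernel $1$. Together with Theorem \ref{thm:martin}, this proves the first assertion. Interior points of the segments are not minimal, so the minimal functions are found exactly as in the proof of Theorem \ref{thm:martin}(II).

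It remains to see that the segments occur in full. Let $Q$ be finite while \CT\ fails. For $w$ below $\xi$, the part of $\HT$ above $w$ is connected. Its closure in the Martin compactification contains $1$, by what we have shown. As $w\to\xi$, these closures decrease to a compact connected set, the cluster set of $K(\cdot,\zf')$ as $w'\to\xi$. This set lies in the segment belonging to $\xi$. It also contains the normalised $Q(\cdot,\xi)$, which is minimal and cannot arise at any other boundary point. So it is the whole segment. For $P$, argue in the same way with the connected sets $\{|x'-\zeta|<\ep,\ y'<\ep\}$.
\end{proof}

\begin{rmks}
In the following examples, $V=0$.

(a) \emph{All three regimes occur.} Let $A(y)=y^{1+\gamma_0}$ for $y\le1$ and $A(y)=y^{1-\gamma_1}$ for $y\ge1$, where $\gamma_0\ge0$ and $0\le\gamma_1<2$. Thus $\beta p=1$, and $\alpha$ takes two values. Then $\psi=\chi=1$, and $\theta(0,v)=\int_0^v\bigl(\int_0^yA\bigr)\,dy/A(y)\le Cv^2$. Condition \CT\ means $\gamma_0<\kappa/2$, and $Q$ is finite when $\gamma_0<\kappa$. Condition \CH\ means $\gamma_1<d/2$, and $P$ is finite when $\gamma_1<d$. The Green kernel is finite as soon as $P$ or $Q$ is.

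(b) \emph{Random environments.} Fix $\alpha$, and let the Kirchhoff coefficients $(\beta_i)_{i\in\mathbb Z}$ of the successive levels form a bounded stationary ergodic sequence with $\inf_i\beta_i\,pq^{\alpha+1}>1$. Then $\int_0^yA\le CyA(y)$. The value of \eqref{eq:theta} does not change when it is computed from $A$ instead of $a$, since $\psi(u)\psi(v)S(u,v)=\int_u^vdy/A$. Hence $\theta(0,v)\le\int_0^v\bigl(\int_0^yA\bigr)\,dy/A(y)\le Cv^2$. If $L$ is vertically recurrent, then $\psi=1$, and the ergodic theorem forces $\rho(y)=y^{o(1)}$ at $0$ and $\infty$. So Theorem \ref{thm:martin} applies almost surely.

(c) \emph{Tameness cannot be omitted from Theorem \ref{thm:martin}.} Let $d=1$, and suppose that $\theta(0,y)=\infty$ for one, and hence every, $y$. With $\theta=\theta(u,v)$, we have $\wh k\le1/(1+\theta\eta^2)$, so $k(0)-k(x)\le|x|/2\theta$. Jensen's inequality in \eqref{eq:mix} gives $k(0)\ge(12\pi\theta)^{-1/2}$. If $\zf$ is fixed and $w'\to\varpi$, then $\theta\ge\theta(r,y)\to\infty$ on the whole domain of integration in Theorem \ref{thm:green}. Thus $G(\zf,\zf')$ becomes asymptotically independent of bounded $x'$. Points $(z_*,\varpi,y_*)$ of equal height are therefore not separated by the Martin kernel.

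This can happen under vertical transience. Choose a moderate $\omega$ such that $\rho=y/A$ equals $y$ for large $y$, and $y^{14+13\sin\log\log(1/y)}$ for small $y$. Then $S(0,1)<\infty$. Where the sine equals $1$, we have $\rho(y)=y^{27}$ and $S(0,y)\ge c\rho(y^{e^\pi})\ge cy^{24}$. So the interval $[y,2y]$ contributes at least $c/y$ to $\theta(0,1)$.
\end{rmks}

\noindent{\bf Outlook.} The last example shows that $\theta(0,v)$ has to be finite when $d=1$. We have not determined how much faster than $v^2$ it may grow. This question concerns only non-periodic operators at the bottom of their spectrum. Coefficients that depend on $x$, or on the branch of the tree, are not covered by Theorem \ref{thm:green} and would need a different method.

\begin{thebibliography}{99}

\bibitem{An} A. Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. 125 (1987), 495--536.

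\bibitem{BSSW1} A. Bendikov, L. Saloff-Coste, M. Salvatori and W. Woess, \emph{The heat semigroup and Brownian motion on strip complexes}, Adv. Math. 226 (2011), 992--1055.

\bibitem{BSSW2} A. Bendikov, L. Saloff-Coste, M. Salvatori and W. Woess, \emph{Brownian motion on treebolic space: escape to infinity}, Rev. Mat. Iberoam. 31 (2015), 935--976.

\bibitem{BSSW3} A. Bendikov, L. Saloff-Coste, M. Salvatori and W. Woess, \emph{Brownian motion on treebolic space: positive harmonic functions}, Ann. Inst. Fourier 66 (2016), 1691--1731.

\bibitem{BSW} S. Brofferio, M. Salvatori and W. Woess, \emph{Brownian motion and harmonic functions on $\mathrm{Sol}(p,q)$}, Int. Math. Res. Not. (2012), 5182--5218.

\bibitem{BW} S. Brofferio and W. Woess, \emph{Green kernel estimates and the full Martin boundary for random walks on lamplighter groups and Diestel--Leader graphs}, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005), 1101--1123.

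\bibitem{CC} C. Constantinescu and A. Cornea, \emph{Potential Theory on Harmonic Spaces}, Springer, 1972.

\bibitem{Ha} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

\bibitem{Ke} J. T. Kent, \emph{Eigenvalue expansions for diffusion hitting times}, Z. Wahrsch. Verw. Gebiete 52 (1980), 309--319.

\bibitem{KM} M. Kwa\'snicki and J. Mucha, \emph{Extension technique for complete Bernstein functions of the Laplace operator}, J. Evol. Equ. 18 (2018), 1341--1379.

\bibitem{PY} J. Pitman and M. Yor, \emph{Decomposition at the maximum for excursions and bridges of one-dimensional diffusions}, in: It\^o's Stochastic Calculus and Probability Theory, Springer, 1996, 293--310.

\bibitem{St} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces III. The parabolic Harnack inequality}, J. Math. Pures Appl. 75 (1996), 273--297.

\bibitem{Wi} D. Williams, \emph{Path decomposition and continuity of local time for one-dimensional diffusions, I}, Proc. London Math. Soc. 28 (1974), 738--768.

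\end{thebibliography}
\end{document}
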